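# Explicit strong blocking sets of size O(qk): an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Bishnoi, Das and Neri constructed explicit strong blocking sets in PG(k−1, q) of size at most cqk, where c is an absolute constant. The known proofs rely either on explicit expanders together with asymptotically good codes, or on towers of function fields. We give a one-page proof that uses none of these. The blocking set is defined by a single formula. Its verification compares two leading terms, counts singular 2×2 matrices, and bounds the number of roots of a polynomial. A variant gives size (18+o(1))(q+1)k in polynomial time, for every q and every dimension k.

## 1. Introduction

A set B of points of PG(k−1, q) is a *strong blocking set* if B ∩ H spans H for every hyperplane H. Equivalently, the points of B are the columns of a generator matrix of a minimal linear code [2, 17]. Every such set has at least (q+1)(k−1) points [3], and a union of O(k) random lines gives one with O(qk) points [5, 15]. The main theorem of [1] matches this order of magnitude explicitly.

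**Theorem (Alon, Bishnoi, Das and Neri [1]).** There is an absolute constant c such that, for every prime power q, there is an explicit construction of strong blocking sets of size at most cqk in PG(k−1, q), for an infinite increasing sequence of dimensions k.

### Previous proofs

Two routes to this theorem are known.

**Expanders and good codes.** The proof in [1] places an explicit expander on the columns of a generator matrix of a Justesen code, and takes the lines spanned by the edges. It gives c ≈ 8276. Using algebraic geometry codes, [1] lowers the size to between about 20(q+1)k and 118(q+1)k, depending on q. Bishnoi and Tomon [7] extended the method to higher codimension. Bishnoi and Kakatelis [6] gave a more direct geometric step and improved the constants, for example from 46.32 to 44.61 when q = 7. These deductions can be short, but each imports explicit asymptotically good codes, explicit constant-degree expanders and the expander mixing lemma.

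**Function fields.** Guo, Raj, Shangguan and Zhang [14] gave a proof without expanders. They construct rank extractors from towers of function fields with many rational places, and then descend to small fields. Cohen, Doron and Goldgraber [9] give related function field constructions.

There are also simple constructions by concatenation of algebraic geometry codes [4, 10], most recently by Chen [8]. They do well for small q. However, their outer codes have rate O(1/q), so their size is at least of order q²k and they do not prove the theorem.

### What is new

We prove the theorem at full strength, without quoting any result beyond basic linear algebra and finite field theory.

**Theorem 1.** Let q be any prime power, let m ≥ 30, and put $k=24m\lceil q^{24m}/4\rceil$. Formula (1) below defines a strong blocking set in PG(k−1, q) of size at most

$$576(q+1)k\le 864\,qk.$$

Once the finite fields are given, this construction involves no search. Allowing a polynomial-time search gives all dimensions and a better constant.

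**Theorem 2.** For every prime power q and every k ≥ 2, a strong blocking set in PG(k−1, q) of size at most $(q+1)(18k+6\log_2 k)$ can be constructed deterministically in time polynomial in q and k.

For every q and all large k, this is smaller than the optimized bounds of [1]. For small q, better constants are known; see [8].

**Sources of the ideas.** Lemma 1 is the line criterion of Fancsali and Sziklai [11]. Lemma 2 combines the substitution X ↦ X² of Gabizon and Raz [13] with the 2×2 Moore determinant; related determinants are used in [9, 14]. Lemma 3 is a version of the count behind the random construction [5, 15]. Letting each evaluation point select its own inner code is Justesen's idea [16], and searching for a single inner code is Forney's [12]. Our contribution is the way these pieces are combined. The pair of polynomials in Lemma 2 gives an outer code whose rate does not depend on q, and with it plain concatenation suffices.

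## 2. Proof of Theorem 1

Cut each vector of $\mathbb F_q^{2n}$ into n consecutive *blocks* of length 2. Call two vectors y, z *blockwise dependent* if, for every ℓ, the ℓ-th block of y and the ℓ-th block of z are linearly dependent over $\mathbb F_q$.

Let V be an $\mathbb F_q$-vector space of dimension k ≥ 2. We regard the points of PG(k−1, q) as the nonzero linear forms on V, up to scalars. The hyperplanes are then the sets $f^\perp=\{\varphi:\varphi(f)=0\}$ for nonzero f ∈ V.

**Lemma 1.** Let $w:V\to\mathbb F_q^{2n}$ be linear, with blocks $w^{(1)},\dots,w^{(n)}:V\to\mathbb F_q^2$. Suppose that w(f), w(g) are not blockwise dependent whenever f, g are linearly independent. Let B consist of the nonzero forms $\lambda\circ w^{(\ell)}$, where 1 ≤ ℓ ≤ n and λ is a linear form on $\mathbb F_q^2$. Then B is a strong blocking set with at most (q+1)n points.

*Proof.* Up to scalars there are q+1 nonzero forms λ, which gives the size bound. Suppose that $B\cap f^\perp$ does not span $f^\perp$. Then all its forms vanish on some g independent of f. For some ℓ, the vectors $w^{(\ell)}(f)$ and $w^{(\ell)}(g)$ are independent, so some λ sends them to 0 and 1 respectively. Then $\lambda\circ w^{(\ell)}$ lies in $B\cap f^\perp$ and does not vanish on g, a contradiction. ∎

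For a polynomial $f=\sum_t c_tX^t$ over an extension field of $\mathbb F_q$, put

$$f^*=\sum_t c_t^{\,q}X^{2t}.$$

The map $f\mapsto f^*$ is $\mathbb F_q$-linear.

**Lemma 2.** If f and g are linearly independent over $\mathbb F_q$, then the polynomial $D=fg^*-gf^*$ is nonzero.

*Proof.* Subtracting an $\mathbb F_q$-multiple of f from g does not change D. So we may assume that the leading terms $bX^r$ of f and $cX^s$ of g are not $\mathbb F_q$-multiples of each other. The leading terms of $fg^*$ and $gf^*$ are $bc^qX^{r+2s}$ and $cb^qX^{s+2r}$. If they were equal, then r = s and $(c/b)^q=c/b$. This gives $c/b\in\mathbb F_q$, contrary to our assumption. ∎

For m ≥ 1 let $E=\mathbb F_{q^m}$. Fix a basis of E over $\mathbb F_q$. This identifies $E^{12}$ with $\mathbb F_q^{12m}$, so a vector in $E^{12}$ has 6m blocks. Call a pair $(\alpha,\beta)\in E^{12}\times E^{12}$ *bad* if there are blockwise dependent $y,z\in E^{12}$ whose E-linear span contains both α and β.

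**Lemma 3.** The proportion of bad pairs is at most $(125/128)^{2m}$.

*Proof.* The number of singular 2×2 matrices over $\mathbb F_q$ is $q^3+q^2-q$. This is at most $\frac54q^3$, because $q(q-2)^2\ge0$. So there are at most $(\frac54q^3)^{6m}$ blockwise dependent pairs (y, z). Each accounts for at most $|E|^4=q^{4m}$ bad pairs. The proportion of bad pairs is therefore at most

$$\frac{(\frac54q^3)^{6m}\,q^{4m}}{q^{24m}}=\Big(\frac{125}{64q}\Big)^{2m}\le\Big(\frac{125}{128}\Big)^{2m}.\qquad∎$$

### The construction

Let m ≥ 30. Let F be the extension of E of degree 24, with a basis $e_1,\dots,e_{24}$ over E. Write each x ∈ F as $\sum_i x_ie_i$ with $x_i\in E$, and split its coordinates into two halves:

$$x'=(x_1,\dots,x_{12}),\qquad x''=(x_{13},\dots,x_{24}).$$

Put $K=\lceil |F|/4\rceil$, and let V be the space of polynomials in F[X] of degree less than K. Its dimension over $\mathbb F_q$ is k = 24mK. For a ∈ F and 1 ≤ i, j ≤ 24, define

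$$\boxed{\,w_{a,i,j}(f)=f(a)_i\;a'+f^*(a)_j\;a''\ \in E^{12}.\,}\tag{1}$$

Let w(f) be the list of all these vectors. The map w is $\mathbb F_q$-linear. Since |F| ≤ 4K, its number of blocks is

$$n=24^2\cdot|F|\cdot 6m\le 576k.$$

Let B be the set of points that Lemma 1 associates with w.

### The verification

We check the hypothesis of Lemma 1. Let f, g ∈ V be linearly independent over $\mathbb F_q$.

By Lemma 2, $D=fg^*-gf^*$ is nonzero. Its degree is at most 3(K−1), so it has fewer than $\frac34|F|$ roots. By Lemma 3 and the inequality $(128/125)^{30}>2$, the pair (a′, a″) is bad for fewer than $\frac14|F|$ elements a. Hence we can choose a ∈ F such that D(a) ≠ 0 and (a′, a″) is not bad.

Expanding in the basis gives

$$0\ne D(a)=\sum_{i,j}\big(f(a)_i\,g^*(a)_j-g(a)_i\,f^*(a)_j\big)\,e_ie_j .$$

Some term of this sum is nonzero. For the corresponding i and j, the 2×2 matrix in

$$\begin{pmatrix}w_{a,i,j}(f)\\ w_{a,i,j}(g)\end{pmatrix}=\begin{pmatrix}f(a)_i&f^*(a)_j\\ g(a)_i&g^*(a)_j\end{pmatrix}\begin{pmatrix}a'\\ a''\end{pmatrix}$$

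is invertible over E. So a′ and a″ lie in the E-linear span of $w_{a,i,j}(f)$ and $w_{a,i,j}(g)$. Since (a′, a″) is not bad, these two vectors are not blockwise dependent, and hence neither are w(f) and w(g).

By Lemma 1, B is a strong blocking set of size at most 576(q+1)k. This proves Theorem 1. ∎

**Explicitness.** The space V has the $\mathbb F_q$-basis $\{bX^t\}$, where 0 ≤ t < K and b runs over an $\mathbb F_q$-basis of F. On this basis, (1) reads

$$w_{a,i,j}(bX^t)=(ba^t)_i\;a'+(b^qa^{2t})_j\;a''.$$

Thus every coordinate of every point of B is given by a formula. The fields E and F have at most k elements, so they can be set up, and all of B written down, in time polynomial in k. The dimensions k increase strictly with m. This gives the theorem of [1] with c = 864.

## 3. Proof of Theorem 2

Formula (1) uses every pair (α, β), so we never need to know which pairs are bad. If we instead find one pair that is not bad, we can use it at every evaluation point. The field F and the indices i, j are then unnecessary.

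Given q and k, let m be the least positive integer with $q^m\ge 3k$, and put $E=\mathbb F_{q^m}$. Then |E| < 3qk and $m<\log_2k+3$.

By Lemma 3, some pair $(\alpha,\beta)\in E^{12}\times E^{12}$ is not bad. To find one, list all the bad pairs by running through the blockwise dependent pairs (y, z) and the 2×2 matrices over E. There are at most $|E|^{28}$ cases, which is polynomial in q and k.

Put $K=\lceil k/m\rceil$. Let V be any k-dimensional $\mathbb F_q$-subspace of the polynomials in E[X] of degree less than K. Let A be any set of 3K−2 elements of E. Define

$$w(f)=\big(f(a)\,\alpha+f^*(a)\,\beta\big)_{a\in A}.$$

Let f, g ∈ V be independent over $\mathbb F_q$. By Lemma 2, $D=fg^*-gf^*$ is nonzero. Its degree is at most 3K−3, so D(a) ≠ 0 for some a ∈ A. For this a, the vectors α and β lie in the E-linear span of

$$f(a)\alpha+f^*(a)\beta\qquad\text{and}\qquad g(a)\alpha+g^*(a)\beta .$$

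Since (α, β) is not bad, these two vectors are not blockwise dependent. So Lemma 1 applies. Using mK ≤ k+m−1, the number of blocks is

$$6m(3K-2)\le 18(k+m-1)-12m=18k+6(m-3)\le 18k+6\log_2k.\qquad∎$$

## 4. Remarks

A minimal code of dimension k has minimum distance at least (q−1)(k−1)+1 [3]. Any proof of the theorem therefore produces explicit asymptotically good codes over every finite field. The earlier proofs import such codes, or the function fields that yield them, and then add a further argument. The proof in Section 2 imports nothing of this kind, and in its entirety it is about as long as the usual proof that Justesen codes are good.

We have not tried to reduce the first dimension in Theorem 1 or the exponent of the running time in Theorem 2. Both are large.
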